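\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Purdy's inequalities for points, lines and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Purdy's conjectured inequality $f_2-f_1+n\geq 2$ for all sufficiently large sets of $n$ points in real or complex three-space which lie neither on a plane nor on two lines. Here $f_1$ and $f_2$ count the spanned lines and planes. We also show that the optimal asymptotic constant in Purdy's bound $f_2\geq cf_1$ is $3/4$, and we determine how far a large set with $f_2\leq f_1$ can be from a plane or a pair of lines. The answer is four points over $\R$ and five over $\C$. Finally, we prove that the corresponding number grows at least exponentially with the dimension, as predicted by Lund.
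\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a projective space over $\K=\R$ or $\C$, and write $f_k$ for the number of $k$-dimensional subspaces spanned by points of $P$. By a theorem of de Bruijn and Erd\H os \cite{BE}, we have $f_1\geq f_0$ unless $P$ is collinear. Purdy asked for the analogue in higher dimensions, see \cite{EP,BMP}.

\begin{problem}
For which sets $P\subset\P^{k+1}$ is $f_k\geq f_{k-1}$, and by how much can this inequality fail?
\end{problem}

In $\P^3$ the inequality fails for sets on two skew lines, and for sets with all but one point on a plane. A set is called \emph{irreducible} if it is contained neither in two lines nor in the union of a plane and a point. Purdy \cite{Pur} proved that irreducible real sets satisfy
\begin{equation}\label{eq:ratio}
f_2\geq c\,f_1
\end{equation}
for some absolute constant $c>0$, and he conjectured that $c=1$ works for large $n$. Lund \cite{Lund} disproved this with sets for which $f_2/f_1$ tends to $5/6$. Micha\l ek and Pokora \cite{MP} recently reached $3/4$. The optimal value has remained unknown.

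A second conjecture of Purdy states that
\begin{equation}\label{eq:purdy}
f_2-f_1+n\geq 2
\end{equation}
for every real set of $n\geq 32$ points which lies neither on a plane nor on two skew lines. Purdy and Smith proved it for $n\geq59$ when no three points are collinear, see \cite[Corollary 3.14]{PS} and the discussion there. Some lower bound on $n$ is needed. For instance, \cite{MP} contains twelve complex points with $f_2-f_1+n=-3$.

The strongest general result is due to Lund. Let $\delta_k$ be the least number of points of $P$ missed by a family of subspaces whose dimensions are positive and add up to at most $k$. Thus $\delta_1$ counts the points missed by the best line, and $\delta_2$ those missed by the best plane or pair of lines.

\begin{theorem}[{\cite[Theorem 1]{Lund}}]\label{thm:lund}
For every $k$ there is a constant $c_k$ such that every finite real or complex set with $\delta_k>c_k$ satisfies $f_k>f_{k-1}$.
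\end{theorem}

Denote by $\gamma_k(\K)$ the least value of $c_k$ which works for all sufficiently large subsets of $\P^{k+1}(\K)$. Lund showed that $\gamma_2(\R)\geq4$, and he gave a lower bound for $c_k$ which is linear in $k$. He also proposed a construction which he conjectured would give exponential growth.

Here we answer the three-dimensional questions for all large sets. The central result is Theorem \ref{thm:main}. It establishes \eqref{eq:purdy} together with all cases of equality, and it shows that the optimal asymptotic constant in \eqref{eq:ratio} is $3/4$. It also gives $\gamma_2(\R)=4$ and $\gamma_2(\C)=5$. Our lower bound on $n$ depends on the unspecified constant $c_2$, so we do not obtain Purdy's explicit value $32$. In Theorem \ref{thm:exp} we use regular polygons to prove $\gamma_k(\R)\geq 2^{k-1}-4k+1$.

\section{Plane configurations with a marked point}

We need two known inequalities. Let $S$ be a non-collinear set of $N$ points in $\P^2(\C)$. Let $L$ be the number of lines it spans, and $J$ the number of incidences between $S$ and these lines. If no line contains more than $2N/3$ points of $S$, then Langer's inequality \cite[Proposition 11.3.1]{Lan}, in the form stated in \cite[Theorem 1.1]{dZ}, says that
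\begin{equation}\label{eq:langer}
J\geq \frac{N(N+3)}{3}\,.
\end{equation}
For every non-collinear real set $S$, Melchior's inequality \cite{Mel} says that
\begin{equation}\label{eq:melchior}
J\leq 3L-3\,.
\end{equation}
We combine these with the estimate
\begin{equation}\label{eq:quad}
12\geq 6k-k(k-1)\qquad\text{for all integers }k,
\end{equation}
which is $(k-3)(k-4)\geq0$. We also use a standard count, cf.\ \cite{KM}. If each of $h$ points lies on at least $a$ lines of a family, then the family has at least $ha-\binom h2$ members, because two points share at most one line.

The first lemma is a version of the Beck--Erd\H os theorem. Its derivation from \eqref{eq:langer} follows de Zeeuw \cite{dZ}.

\begin{lemma}\label{lem:beck}
If every line misses at least $h\geq1$ points of $S$, then $L\geq Nh/12$.
\end{lemma}

\begin{proof}
If \eqref{eq:langer} applies, then summing \eqref{eq:quad} over the spanned lines gives $12L\geq 6J-N(N-1)\geq N^2$. Otherwise some line misses exactly $h'$ points, where $h\leq h'<N/3$. Then $L\geq h'(N-h')-\binom{h'}2\geq Nh'/2$.
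\end{proof}

Now let $R\subset\P^2(\C)$ be a non-collinear set of $m$ points, and let $o\notin R$ be a further point. We use the following notation:
\begin{itemize}
\item $\lambda$ is the number of lines spanned by $R$ which avoid $o$;
\item $t$ is the number of lines through $o$ which meet $R$;
\item $u$ is the number of lines through $o$ which contain exactly one point of $R$.
\end{itemize}
Note that $2t\leq m+u$. Recall that a \emph{complete quadrilateral} consists of four lines, no three concurrent. It has six vertices and three diagonals.

\begin{lemma}\label{lem:marked}
We always have $\lambda\geq m-1$. If no line contains $m-1$ points of $R$, then the following statements hold as well.
\begin{itemize}
\item[(a)] If $\lambda\leq m$, then $m\leq 8$. If moreover $R$ and $o$ are real, then $m\leq7$.
\item[(b)] We have $\lambda=m-1$ exactly in these two cases:
\begin{itemize}
\item[$(Q_5)$] $R\cup\{o\}$ is the vertex set of a complete quadrilateral;
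\item[$(Q_6)$] $R$ is the vertex set of a complete quadrilateral, and $o$ is the intersection of two diagonals.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a line through $o$ contains $a$ points of $R$ and misses $h=m-a$. The lines joining the two groups avoid $o$, so
\begin{equation}\label{eq:through}
\lambda\geq ha-\binom h2\,.
\end{equation}
Suppose next that a line avoiding $o$ contains $k\geq2$ points of $R$ and misses $h=m-k$. Each missed point is joined to the $k$ points by at least $k-1$ lines avoiding $o$, so
\begin{equation}\label{eq:avoid}
\lambda\geq 1+h(k-1)-\binom h2\,.
\end{equation}
For $h=1$ both estimates give $\lambda\geq m-1$. We assume from now on that every line misses at least two points of $R$. In particular $m\geq4$.

If $a\geq 2h$ in \eqref{eq:through}, or $k\geq 2h+1$ in \eqref{eq:avoid}, then $\lambda-m\geq h(3h-5)/2>0$ and there is nothing to prove. We may therefore assume that always $3a\leq 2m-1$ and $3k\leq 2m$. Then \eqref{eq:langer} applies both to $R$ and to $R\cup\{o\}$.

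Let $k_1,\dots,k_\lambda$ be the numbers of points of $R$ on the spanned lines avoiding $o$, and put $I=\sum k_j$. The set $R$ has $I+m-u$ incidences with its spanned lines, and $R\cup\{o\}$ has $I+m+t$. Hence
\begin{equation}\label{eq:I}
I\geq \frac{m^2}3+u
\qquad\text{and}\qquad
I\geq\frac{m^2+2m+4}{3}-t\,.
\end{equation}
If $a_1,\dots,a_t$ are the numbers of points of $R$ on the lines through $o$, then
$$\sum k_j(k_j-1)=m^2-\sum a_i^2\leq m^2-2m+u\,.$$
So \eqref{eq:quad} gives $12\lambda\geq 6I-m^2+2m-u$. Inserting \eqref{eq:I} and using $2t\leq m+u$, we obtain
\begin{equation}\label{eq:two}
12\lambda\geq m^2+2m+5u
\qquad\text{and}\qquad
12\lambda\geq m^2+3m+8-4u\,.
\end{equation}
Eliminating $u$ yields
\begin{equation}\label{eq:key}
108\lambda\geq 9m^2+23m+40\,.
\end{equation}
The right hand side exceeds $108(m-2)$ for every $m$, so $\lambda\geq m-1$. It exceeds $108m$ for $m\geq9$, which proves the first assertion of (a).

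Suppose that $R$ and $o$ are real, with $m=8$ and $\lambda\leq8$. The first inequality in \eqref{eq:I} gives $I\geq22+u\geq14+2t$. On the other hand, \eqref{eq:melchior} for $R\cup\{o\}$ gives $I+8+t\leq 3(8+t)-3$, that is, $I\leq13+2t$. This contradiction completes (a).

For (b), let $\lambda=m-1$. Then $m\leq7$ by \eqref{eq:key}. For $m=7$ the inequalities \eqref{eq:two} require both $u\leq1$ and $u\geq2$. Hence $4\leq m\leq6$. In this range $a\geq3$ in \eqref{eq:through}, or $k\geq4$ in \eqref{eq:avoid}, would give $\lambda\geq m$. So every line contains at most three points of $R$, and those through $o$ contain at most two.

Let $T$ be the number of collinear triples in $R$, and let $d\leq m/2$ be the number of two-point lines through $o$. Then $\lambda=\binom m2-2T-d$, so
$$2T+d=\binom{m-1}2\,.$$
For $m=4$ we have $T=0$, and there is no solution. For $m=5$ we have $T\leq2$, so $T=d=2$. The two triples share a point, and their lines together with the two lines through $o$ form the quadrilateral in $(Q_5)$. For $m=6$ each point lies in at most two triples, so $T\leq4$. Thus $T=4$ and $d=2$, which is $(Q_6)$. Conversely, both configurations have $\lambda=m-1$.
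\end{proof}

\section{Configurations in space with few planes}\label{sec:examples}

For a set $P\subset\P^3$ we put $E=f_2-f_1+n$. We first compute this number for three types of sets.

\begin{example}[A plane and a point]\label{ex:plane}
Let $P$ span $\P^3$, and suppose that $n-1$ of its points lie on a plane and span $L$ lines. Then $f_1=L+n-1$ and $f_2=L+1$, so $E=2$.
\end{example}

\begin{example}[Two lines and a point]\label{ex:lines}
Let $P$ consist of $a\geq2$ points on a line $A$, of $b\geq2$ points on a skew line $B$, and of a point $y\notin A\cup B$. There is a unique line through $y$ which meets $A$ and $B$, say in $\alpha$ and $\beta$. Put $\eps=1$ if $\alpha\in P$ and $\eps=0$ otherwise, and define $\eps'$ from $\beta$ in the same way.

The points on $A\cup B$ span $ab+2$ lines. The point $y$ adds $a+b-2\eps\eps'$ more. There are $b+1-\eps'$ spanned planes containing $A$, and $a+1-\eps$ containing $B$. The remaining planes correspond bijectively to the triples $y,p,q$ of points of $P$ with $p\in A\setminus\{\alpha\}$ and $q\in B\setminus\{\beta\}$. Thus
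$$f_1=ab+a+b+2-2\eps\eps',\qquad f_2=(a-\eps)(b-\eps')+a+b+2-\eps-\eps'.$$
This gives the following values.
$$
\begin{array}{c|c|c}
(\eps,\eps') & E & 4f_2-3f_1\\ \hline
(0,0) & n & f_1\\
(1,0) & a & (a-3)b+a-2\\
(0,1) & b & (b-3)a+b-2\\
(1,1) & 2 & (a-3)(b-3)-5
\end{array}
$$
If $\eps=1$ and $a=2$, then the plane through $B$ and $y$ contains all but one point of $P$. So for an irreducible set, $\eps=1$ forces $a\geq3$, and likewise $\eps'=1$ forces $b\geq3$.

The sets with $\eps=\eps'=1$ and $a,b\geq3$ are irreducible. They were introduced in \cite{MP}, and we call them of \emph{type $T(a,b)$}. For type $T(3,b)$ we have $f_1=4b+3$ and $f_2=3b+1$.
\end{example}

\begin{example}[A plane configuration with an attached line]\label{ex:attach}
Place a pair $(R,o)$ as in Lemma \ref{lem:marked} in a plane $\Pi\subset\P^3$. Choose a line $\Lambda\not\subset\Pi$ through $o$. Let $P(R,o)$ consist of $R$, the point $o$, and $r\geq2$ further points of $\Lambda$. Then
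$$n=m+1+r,\qquad f_1=\lambda+t+1+rm,\qquad f_2=1+t+r\lambda\,,$$
and hence $E=2+(r-1)(\lambda-m+1)$. Removing $o$ destroys $u$ lines and no plane, so it changes $E$ by $u-1$.

For $(Q_5)$ and $(Q_6)$ we get $E=2$. Here $u=1$ and $u=2$ respectively, so after the removal of $o$ we get $E=2$ and $E=3$.
\end{example}

The next lemma shows that a planar pair $(R,o)$ governs the counts for every set with a very long line, even when the remaining points are not coplanar.

\begin{lemma}\label{lem:long}
Let $P\subset\P^3$ lie neither on a plane nor on two lines. Let $\Lambda$ be a line containing $s\geq2$ points of $P$, and put $Q=P\setminus\Lambda$ and $m=|Q|$. Let $R$ and $o$ be the images of $Q$ and $\Lambda$ under the projection from a general point of $\Lambda$. Then:
\begin{itemize}
\item[(a)] $R$ is a non-collinear set of $m$ points, and $o\notin R$.
\item[(b)] Points of $R$ on a line avoiding $o$ come from collinear points of $Q$. Points of $R$ on a line through $o$ come from points on a plane containing $\Lambda$.
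\item[(c)] The numbers $|f_1-ms|$ and $|f_2-\lambda s|$ are bounded in terms of $m$ alone.
\end{itemize}
\end{lemma}

\begin{proof}
Call a point of $\Lambda$ \emph{special} if it lies on a line spanned by $Q$, or on a plane spanned by $Q$ which does not contain $\Lambda$. There are at most $m^3$ special points. We project from any other point $x\in\Lambda$.

The projection is injective on $Q$, and $o\notin R$. Lines through $o$ correspond to planes containing $\Lambda$. Every other plane through $x$ meets $Q$ in a collinear set, since $x$ is not special. This proves (b). If $R$ were collinear, then by (b) the set $P$ would lie on a plane or on two lines. This proves (a). It also follows that $\lambda$ is the number of lines spanned by $Q$ which are skew to $\Lambda$, so $\lambda$ does not depend on $x$.

Consider now the lines and planes spanned by $P$ which do not contain $\Lambda$. Each contains at most one point of $\Lambda$. A non-special point of $P\cap\Lambda$ lies on exactly $m$ of these lines and $\lambda$ of these planes. A special one lies on at most $m$ and $m^2$ of them. Those which miss $P\cap\Lambda$ are spanned by $Q$. Finally, at most $m$ spanned planes contain $\Lambda$. This proves (c).
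\end{proof}

\section{Purdy's inequalities for large sets}

\begin{theorem}\label{thm:main}
There is a number $n_0$ with the following property. Let $P\subset\P^3(\C)$ be a set of $n\geq n_0$ points which lies neither on a plane nor on two lines.
\begin{itemize}
\item[(i)] We have
$$f_2-f_1+n\geq2\,.$$
Equality holds exactly for the sets with $n-1$ coplanar points, the sets of type $T(a,b)$, the sets $P(R,o)$ with $(R,o)$ as in $(Q_5)$ or $(Q_6)$, and the sets $P(R,o)\setminus\{o\}$ with $(R,o)$ as in $(Q_5)$.
\item[(ii)] If $P$ is irreducible, then
$$4f_2\geq3f_1-5\,.$$
Equality holds exactly for the sets of type $T(3,n-4)$.
\item[(iii)] If $f_2\leq f_1$, then either $\delta_2=1$, or $\delta_1\leq8$ and $\delta_2\leq5$. For real $P$ the second alternative improves to $\delta_1\leq7$ and $\delta_2\leq4$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Section \ref{sec:examples} that the listed sets give equality. If $\delta_2=1$, then $P$ is as in Example \ref{ex:plane}, or it is irreducible and as in Example \ref{ex:lines}. All assertions then follow from the computations made there. If $f_2>f_1$, then (i) and (ii) hold strictly and (iii) is void. By Theorem \ref{thm:lund} we may therefore assume that
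\begin{equation}\label{eq:assume}
f_2\leq f_1\qquad\text{and}\qquad 2\leq\delta_2\leq c\,,
\end{equation}
where $c=c_2$. We may also assume that $n\geq2c$. Put $m=\delta_1$.

\medskip
\emph{Step 1. We have $m<c+24(c+2)$.}
Suppose otherwise. By \eqref{eq:assume}, there is a plane or a pair of skew lines which misses at most $c$ points of $P$. It misses at least two points $y,y'$. Note that at most $n$ spanned planes contain both $y$ and $y'$.

In the case of a plane, let $L$ be the number of lines spanned by the points of $P$ on it. There are at least $n/2$ such points, and every line misses at least $m-c$ of them. So $L\geq(c+2)n$ by Lemma \ref{lem:beck}. Joining these lines to $y$ and to $y'$ gives $f_2\geq2L-n$. On the other hand $f_1\leq L+cn$. Hence $f_2-f_1\geq n$, contrary to \eqref{eq:assume}.

In the case of two skew lines, let them contain $a\geq b$ points of $P$. Then $a\geq n/4$ and $b\geq m-c$, so $ab\geq6(c+2)n$. By Example \ref{ex:lines}, each of $y,y'$ lies on at least $(a-1)(b-1)$ spanned planes. Thus
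$$f_2\geq2(a-1)(b-1)-n\geq 2ab+2-3n\,,\qquad f_1\leq ab+2+cn\,.$$
Hence $f_2-f_1\geq ab-(c+3)n>0$, again a contradiction.

\medskip
\emph{Step 2. Proof of (iii).}
Apply Lemma \ref{lem:long} to a line $\Lambda$ containing $s=n-m$ points of $P$. If $P$ is real, we project from a real point. By Step 1,
\begin{equation}\label{eq:slopes}
f_1=ms+O(1)\,,\qquad f_2=\lambda s+O(1)
\end{equation}
with absolute implied constants. Since $f_2\leq f_1$, we get $\lambda\leq m$ when $n_0$ is large enough.

By Lemma \ref{lem:long}(b), if $R$ has $j$ collinear points, then $\delta_2\leq m-j$. In particular no line contains $m-1$ points of $R$. Lemma \ref{lem:marked}(a) now gives $m\leq8$, and $m\leq 7$ in the real case.

If $m\leq4$, then $\delta_2\leq2$. If $m\geq5$, then $R$ has three collinear points, since otherwise $\lambda\geq\binom m2-\frac m2>m$. In that case $\delta_2\leq m-3$. This proves (iii).

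\medskip
\emph{Step 3. Proof of (i) and (ii).}
By Lemma \ref{lem:marked} we have $\lambda=m$ or $\lambda=m-1$. If $\lambda=m$, then $f_2-f_1$ is bounded by \eqref{eq:slopes}, and both inequalities are strict for large $n$.

If $\lambda=m-1$, then $(R,o)$ is as in $(Q_5)$ or $(Q_6)$. So $m\geq5$, and $4f_2-3f_1=(m-4)s+O(1)$ is positive for large $n$. This proves (ii).

The sides of the quadrilateral which avoid $o$ come from collinear triples of $Q=P\setminus\Lambda$. In case $(Q_5)$ there are two such triples. They share a point and cover $Q$. In case $(Q_6)$ two of the triples span a plane containing five points of $Q$, and the sixth point is collinear with two of these five. In both cases $Q$ lies on a plane $\Pi$.

The plane $\Pi$ does not contain $\Lambda$, so it misses the centre of projection. The projection therefore identifies $(Q,\Pi\cap\Lambda)$ with $(R,o)$. Thus $P$ is $P(R,o)$ or $P(R,o)\setminus\{o\}$, and (i) follows from Example \ref{ex:attach}.
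\end{proof}

\begin{corollary}\label{cor:sharp}
Over both $\R$ and $\C$, the lower limit of $f_2/f_1$ for irreducible sets, as $n\to\infty$, equals $3/4$. Moreover
$$\gamma_2(\R)=4\qquad\text{and}\qquad\gamma_2(\C)=5\,.$$
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}(ii), as sets of type $T(3,b)$ exist over $\R$. Part (iii) gives the upper bounds for $\gamma_2$. We show that all bounds in (iii) are attained.

Over $\C$, let $R\cup\{o\}$ be the nine inflection points of the Fermat cubic. They span twelve lines with three points each, and four of these pass through $o$. So $m=\lambda=8$.

Over $\R$, where $\gamma_2(\R)\geq4$ is due to Lund, take $o=(1:0:0)$ and
$$R=\{(0:1:0),\ (1:\pm1:0),\ (1:0:\pm1),\ (0:1:\pm1)\}\,.$$
These are eight of the nine points of the root system $B_3$. The spanned lines avoiding $o$ are $x=0$, the two lines $x\pm z=0$, and the four lines $x\pm y\pm z=0$. So $m=\lambda=7$.

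In both cases the sets $P(R,o)$ of Example \ref{ex:attach} have $f_2=f_1-m$ for every $r$. The largest number of collinear points in $R$ is three. For large $r$ the best line, plane or pair of lines must contain $\Lambda$. Hence $\delta_1=m$ and $\delta_2=m-3$.
\end{proof}

\section{Regular polygons and higher dimensions}

The chords of a regular $m$-gon have only $m$ directions. This classical fact also underlies B\"or\"oczky's examples with few ordinary lines. If polygons are placed in many planes through a common line, then each of them lowers the ratio $f_k/f_{k-1}$ by a factor close to two.

\begin{theorem}\label{thm:exp}
For every $k\geq5$ there are arbitrarily large sets $P\subset\P^{k+1}(\R)$ with
$$f_k<f_{k-1}\qquad\text{and}\qquad \delta_k\geq2^{k-1}-4k+1\,.$$
In particular $\gamma_k(\C)\geq\gamma_k(\R)\geq2^{k-1}-4k+1$.
\end{theorem}

\begin{proof}
Let $m\geq3$ be odd. Let each of $S_1,\dots,S_{k-1}\subset\R^2$ be the vertex set of one fixed regular $m$-gon. Let $S_k$ consist of $s\geq2$ points on a line parallel to no chord of the polygon. With $e_1,\dots,e_k$ the standard basis of $\R^k$, put
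$$P=\{[v,e_i]\ :\ 1\leq i\leq k,\ v\in S_i\}\subset\P(\R^2\oplus\R^k)=\P^{k+1}.$$

Choose $v_i\in S_i$ for every $i$. The vectors $(v_i,e_i)$ span the graph of the linear map $e_i\mapsto v_i$. Different choices give different graphs, so
\begin{equation}\label{eq:colines}
f_{k-1}\geq s\,m^{k-1}.
\end{equation}

Next, write a spanned hyperplane as $\varphi(v)=\sum b_ix_i$, where $\varphi$ is a linear form on $\R^2$. If it contains no point coming from $S_i$, then it is the hyperplane $x_i=0$. For every other spanned hyperplane we have $b_i\in\varphi(S_i)$ for all $i$, and so $\varphi\neq0$. Such a hyperplane contains at least $k+1$ points of $P$, hence two from the same $S_i$. Thus $\ker\varphi$ is one of the $m$ chord directions or the direction of $S_k$.

For a chord direction, $\varphi$ takes $(m+1)/2$ values on the polygon and $s$ values on $S_k$. For the direction of $S_k$, it takes $m$ values on the polygon and one on $S_k$. Therefore
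\begin{equation}\label{eq:hyperplanes}
f_k\leq s\,m\Big(\frac{m+1}2\Big)^{k-1}+m^{k-1}+k\,.
\end{equation}

To estimate $\delta_k$, let $\Pi_i$ be the span of the points coming from $S_i$. The planes $\Pi_1,\dots,\Pi_{k-1}$ contain the line $\P(\R^2\oplus0)$, and the line $\Pi_k$ meets it. Together the $\Pi_i$ span $\P^{k+1}$.

Consider real or complex subspaces $\Gamma_j$ of positive dimension with $\sum\dim\Gamma_j\leq k$. There are at most $k$ of them. Suppose that every $\Pi_i$ lies in some $\Gamma_j$. Then all the $\Gamma_j$ used in this way meet the one containing $\Pi_1$, so their span has dimension at most $k$. This is impossible. Hence some $\Pi_i$ lies in no $\Gamma_j$. Each $\Gamma_j$ then contains at most two points coming from $S_i$ if $i<k$, and at most one if $i=k$. We conclude that
\begin{equation}\label{eq:delta}
\delta_k\geq\min\{m-2k,\ s-k\}\,.
\end{equation}

Now take $m=2^{k-1}-2k+1$. Since $m\geq k-1$, we have $(1+1/m)^{k-1}\leq1+2(k-1)/m$, and therefore
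$$m\Big(\frac{m+1}{2m}\Big)^{k-1}\leq\frac{m+2(k-1)}{2^{k-1}}=1-2^{1-k}.$$
By \eqref{eq:colines} and \eqref{eq:hyperplanes},
$$f_{k-1}-f_k\geq(2^{1-k}s-1)\,m^{k-1}-k\,,$$
which is positive for all $s\geq2^k$. For these $s$, the estimate \eqref{eq:delta} gives $\delta_k\geq m-2k=2^{k-1}-4k+1$.
\end{proof}

\begin{remark}
With $m=2k+1$ and $s$ large, the same sets satisfy $\delta_k\geq1$ and $f_k/f_{k-1}\leq(2k+1)\,2^{2-k}$. The choice $m=2k+3$ gives $\delta_k\geq3$ and $f_k/f_{k-1}\leq(2k+3)\,2^{2-k}$. So any analogue of the constant $3/4$ in Corollary \ref{cor:sharp} must decay exponentially with the dimension.
\end{remark}

We have no matching upper bound for $\gamma_k$, but we expect exponential growth to be the truth.

\begin{conjecture}
There is a constant $C$ such that $\gamma_k(\C)\leq C^k$ for all $k$.
\end{conjecture}

\end{document}
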